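\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem*{Summary}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\newtheorem{Problem}{Problem}[section]

\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Laws of the Commutator Operation in Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The laws that the commutator operation obeys in all groups are shown to have no finite basis, whether or not conjugation and inversion are also admitted. For a finite group, the laws of the commutator operation have a finite basis exactly when the group embeds into the direct product of a metabelian group and a nilpotent group.
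\end{abstract}

\maketitle

\section*{Background and motivation}

After multiplication, the most heavily used binary operations in a group are conjugation $x^y=y^{-1}xy$ and commutation $[x,y]=x^{-1}y^{-1}xy$. Joyce~\cite{Joyce} showed that the laws satisfied in all groups by the pair of operations $y^{-1}xy$ and $yxy^{-1}$ follow from the quandle axioms. The study of commutation as an operation in its own right goes back to Levi~\cite{Levi}, who proved that it is associative exactly in the nilpotent groups of class at most~2. Geoghegan and Guzm\'an~\cite{GG} examined the laws that equate two bracketings of one sequence of distinct variables, and Guzm\'an~\cite{Guzman} proved that a finite group satisfying a non-trivial law of this kind is solvable.

By a \emph{commutator law} we mean an equality between two expressions built from variables by commutation alone. Some commutator laws of all groups, such as $[[x,y],[y,x]]=[z,z]$, are evident. Others are less so, for instance
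$$[[z,[y,x]],[x,y]]=[[y,x],[[x,y],z]].$$
Do all of them follow from finitely many? An early question of this kind is due to L.-C.~Kappe, who asked whether some law for commutators in four variables holds in all groups without following from the laws in three variables, see \cite[Section~1]{MN1}. Macdonald and Neumann \cite{MN1,MN3} responded with a study of the dependences between particular laws. A related line of work concerns a conjecture of Ellis on five commutator identities \cite{Ellis,DL,KLSS}. These authors keep multiplication in the language, so they have to limit the meaning of the word `follow': otherwise everything follows from the group axioms and the definition of $[x,y]$. We leave multiplication out and give the word its usual meaning. A description of the laws in this setting was asked for in~\cite{MO}, and to our knowledge both Kappe's question and the finite basis question have remained open for it.

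The same question arises for smaller classes of groups. Ordinary group laws have a finite basis for every finite group, by the theorem of Oates and Powell~\cite{OP}, and for every class of metabelian groups, by a theorem of Cohen~\cite{Cohen}. We shall see that Cohen's theorem has an analogue for commutator laws, while the Oates--Powell theorem fails for them outside a narrow class. The following theorem collects our answers.

\begin{Summary}\leavevmode
\begin{itemize}
\item For each $k\ge3$, some commutator law in $k+1$ variables holds in all groups but does not follow from the commutator laws in $k$ variables that hold in all groups. The same is true if conjugation, inversion, or both may be used along with commutation. Thus none of these four sets of laws has a finite basis.
\item The commutator laws of the class of solvable groups of derived length at most $d$ have a finite basis if and only if $d\le2$.
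\item The commutator laws of a finite group have a finite basis if and only if the group embeds into the direct product of a metabelian group and a nilpotent group.
\end{itemize}
\end{Summary}

The case $k=3$ of the first item answers Kappe's question affirmatively in each of the four languages.

Section~\ref{prelim} fixes the terminology and lists the facts that we need. Section~\ref{tools} provides four ways of showing that a finite basis is absent and one way of showing that it exists. In Section~\ref{appl} they are applied to the classes named in the theorem; conjugation is treated there by a separate argument. We use the Feit--Thompson theorem but not the classification of finite simple groups.

\section{Preliminaries}\label{prelim}

\subsection{Terms, laws and deductions}

We refer to \cite[Chapter~II]{BS} for equational logic. A \emph{signature} will consist of commutation together with none, one, or both of conjugation and inversion. Terms are built over a countably infinite set of variables, and they involve only commutation unless another signature is specified. A term other than a variable is \emph{compound}. The \emph{length} of a term is the number of occurrences of variables in it. We write $[u_1,\dots,u_m]$ for $[[u_1,\dots,u_{m-1}],u_m]$. For $u=[u_1,u_2]$ we put $\bar u=[u_2,u_1]$, so that the values of $u$ and $\bar u$ are always mutually inverse.

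A \emph{$k$-variable law} is one that involves at most $k$ variables. A law $w=w'$ \emph{follows} from a set $\Sigma$ of laws if it holds in every algebra satisfying $\Sigma$. By Birkhoff's completeness theorem, this happens exactly when $w$ can be turned into $w'$ by finitely many \emph{steps}. Each step replaces a subterm $\varphi(s)$ by $\varphi(t)$, where $\varphi$ is a substitution and $s=t$ or $t=s$ lies in $\Sigma$.

A group or a class of groups is \emph{finitely based} if all its commutator laws follow from finitely many of them. We write $G^\kappa$ for the group $G$ viewed as a groupoid under commutation. A finite group $G$ is \emph{inherently nonfinitely based} if $G^\kappa$ lies in no locally finite variety of groupoids defined by finitely many laws. Such a group is not finitely based, because a finite algebra generates a locally finite variety. The laws of $G$ hold in all sections of direct powers of $G$. In particular, a finite group is inherently nonfinitely based whenever one of its sections is.

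Let $s$ be a term without conjugation in which the variable $y$ occurs exactly once. Each commutation on the path from $y$ to the root of $s$ has one argument off that path. These arguments, listed from $y$ upwards, are the \emph{side terms of $s$ along $y$}. Following~\cite{Guzman}, we call a term a \emph{vine on} the sequence of variables $y_0,\dots,y_m$ if it is obtained from $y_0$ by forming commutators with $y_1,\dots,y_m$ in this order, each time on either side. The sequence may have repetitions.

Abelian normal sections of a group $G$ are written additively and treated as right $\ZZ G$-modules.

\begin{Lemma}\label{basic}
Let $s,t$ be terms without conjugation and let $G$ be a group.
\begin{enumerate}
\item[(a)] If $s=t$ is a law of $G$ and $s$ is not identically $1$ on $G$, then $s$ and $t$ involve the same variables.
\item[(b)] Let $s$ be evaluated in $G$ so that a variable $y$ takes a value $v$ in an abelian normal subgroup $V$. If $y$ occurs in $s$ more than once, the value of $s$ is trivial. If $y$ occurs once, the value is $\pm v(g_1-1)\cdots(g_m-1)$, where the $g_i$ are the values of the side terms along $y$ and the sign does not depend on the evaluation.
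\end{enumerate}
\end{Lemma}

\begin{proof}
A term without conjugation takes the value 1 whenever one of its subterms does. This gives (a). For (b), note that $[V,V]=1$ and $[v,g]=v(g-1)=-[g,v]$.
\end{proof}

We shall also use the formula
\begin{equation}\label{hv}
[h_1v_1,h_2v_2]=v_1(h_2-1)-v_2(h_1-1),
\end{equation}
valid when $v_1,v_2\in V$ and $h_1,h_2$ commute.

\subsection{Facts about finite groups}

For a finite group $G$, let $\gamma_\infty(G)$ be the last term of the lower central series $\gamma_i(G)$, let $Z_\infty(G)$ be the hypercentre, and let $\Fit(G)$ be the Fitting subgroup. The following results are classical.
\begin{enumerate}
\item[(G1)] The subgroups $\gamma_\infty(G)$ and $Z_\infty(G)$ centralize each other. The subgroup $\Fit(G)$ is the intersection of the centralizers of the chief factors of $G$, and it contains its own centralizer if $G$ is solvable \cite[Chapter~5]{Robinson}.
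\item[(G2)] If $G$ has no normal $p$-complement, then it has a $p$-subgroup $P$ and a $p'$-element $h$ that normalizes $P$ and acts irreducibly and non-trivially on $P/\Phi(P)$. Moreover, $P$ can be chosen so that either $P$ is elementary abelian, or $\Phi(P)=P'=Z(P)$ is elementary abelian (Frobenius, Hall--Higman; see \cite[Sections~7.4 and~5.3]{Gorenstein}).
\item[(G3)] A non-abelian finite simple group has even order~\cite{FT}, and each of its involutions inverts a non-trivial element of odd order (a consequence of Baer's theorem \cite[Section~3.8]{Gorenstein}).
\end{enumerate}

\begin{Lemma}\label{residual}
Let $G$ be a finite group and $Q=\gamma_\infty(G)$.
\begin{enumerate}
\item[(a)] If $Q$ is abelian, no chief factor of $G$ below $Q$ is central.
\item[(b)] The following are equivalent: {\rm(i)} $[Q,G']=1$; {\rm(ii)} $Q$ is abelian and $G''\le Z_\infty(G)$; {\rm(iii)} $Q\cap G''=1$, that is, $G$ embeds into the direct product of a nilpotent group and a metabelian group.
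\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $P$ be the Sylow $p$-subgroup of $Q$ and $A$ the Hall $p'$-subgroup of the nilpotent group $G/Q$. Then $P=[P,A]\times C$, where $C=C_P(A)$, and both factors are normal in $G$. From $[Q,G]=Q$ we get $[C,G]=C$. As $G$ acts on $C$ as a $p$-group, $C=1$. By coprime action, $A$ has no non-trivial fixed points in any $G$-invariant section of $P$.

(b) Assume (i). Then $Q\le G'$ is abelian. By the three subgroups lemma, $[G'',G,\dots,G]$ with $n$ copies of $G$ lies in the product of the subgroups $[\gamma_{2+i}(G),\gamma_{2+j}(G)]$ with $i+j=n$, and these are all trivial for large $n$. So (ii) holds. Next, (ii) implies (iii) by (a). Finally, (iii) implies (i) because $[Q,G']\le Q\cap G''$.
\end{proof}

\subsection{Two computations in group rings}\label{rings}

Let $F$ be the free group on the set of all variables. Consider the free right $\ZZ[F/F']$-module with a basis element $e_y$ for each variable $y$, and the Fox derivation $D$ from $F$ to this module, given by $D(y)=e_y$ and $D(gh)=D(g)h+D(h)$. By a theorem of Magnus, the restriction of $D$ to $F'$ is a homomorphism with kernel $F''$, see~\cite{Fox}. One has
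\begin{equation}\label{fox}
D([g,h])=D(g)(h-1)-D(h)(g-1).
\end{equation}
Take variables $y_1,\dots,y_n$, where $n\ge3$ and the indices are read modulo $n$. Put
$$r_i=[y_i,y_{i+1},\dots,y_{i+n-1}],\qquad f_i=e_{y_i}\prod_{j\ne i}(y_j-1).$$
Then \eqref{fox} yields
\begin{equation}\label{cycle}
D(r_i)=f_i-f_{i+1},\qquad\text{whence}\qquad r_1r_2\cdots r_n\in F''.
\end{equation}

The second computation concerns uniqueness of factorizations. We call a sequence of elements of the derived subgroup $H'$ of a group $H$ \emph{independent} if its image in $H'/H''$ is linearly independent over $\ZZ$. Two sequences are \emph{similar} if one can be obtained from the other by repeatedly interchanging adjacent entries that commute.

\begin{Lemma}\label{factor}
Suppose that $H$ and $H/H'$ are torsion-free, the sequence $(h_1,\dots,h_m)$ is independent, and $g_1,\dots,g_l\in H$ satisfy
$$(h_1-1)\cdots(h_m-1)=\pm(g_1-1)\cdots(g_l-1)$$
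in $\ZZ H$. Then $(g_1,\dots,g_l)$ is similar to $(h_1,\dots,h_m)$.
\end{Lemma}

\begin{proof}
For $S\subseteq\{1,\dots,m\}$, let $h_S$ be the product of the $h_i$ with $i\in S$, in increasing order. The support of the left side consists of the $2^m$ distinct elements $h_S$. Hence $l\ge m$ and all $g_j\ne1$.

Suppose that $\alpha(g-1)$ is a non-zero element of $\ZZ H'$, where $\alpha\in\ZZ H$ and $g\in H$. Its coefficients add up to zero on each left coset of $\langle g\rangle$, so two elements of its support lie in one coset. Thus a non-zero power of $g$ lies in $H'$, and so does $g$. The part of $\alpha$ supported outside $H'$ is then annihilated by $g-1$, and it vanishes because $g$ has infinite order. Applying this remark to $g_l,\dots,g_1$ in turn, we find that all $g_j$ lie in $H'$.

Choose a homomorphism $\chi\colon H'\to\QQ$ with $\chi(h_i)=1$ for all $i$, and map $\ZZ H'$ to $\QQ[[\tau]]$ by $g\mapsto\exp(\chi(g)\tau)$. The image of the left side has order exactly $m$ in $\tau$, and that of the right side has order at least $l$. Therefore $l=m$. No two of the $2^m$ ordered subproducts of the $g_j$ can now coincide, and these subproducts are exactly the $h_S$.

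In particular, $g_j=h_{S_j}$ for non-empty sets $S_j$. For $i<j$ the element $g_ig_j$ is also some $h_S$, so $S_i$ and $S_j$ are disjoint by independence. Hence the $g_j$ are the $h_i$ in some order. If $i<j$ while $g_i=h_p$ and $g_j=h_q$ with $p>q$, then $h_ph_q=g_ig_j=h_{\{q,p\}}=h_qh_p$. Thus all inverted pairs commute.
\end{proof}

\section{Tools}\label{tools}

\subsection{Spines}

In this subsection the signature may include inversion but not conjugation. Let $H$ be either $F/F''$ or $F/\gamma_3(F')$. It is a relatively free group to which Lemma~\ref{factor} applies. Every term represents an element of $H$, and the elements so represented form an algebra $C$ in our signature. Fix a variable $x$. If $x$ occurs exactly once in a term $w$, the \emph{spine} of $w$ is the sequence of elements of $H$ represented by the side terms of $w$ along $x$.

\begin{Prop}\label{spine}
Let $w$ have a spine $\sigma$ that consists of non-trivial elements of $H'$. Suppose that, in every sequence similar to $\sigma$, each segment of consecutive entries that lies in a subalgebra of $C$ with fewer than $k$ generators is independent. If $w=w'$ follows from the $k$-variable laws of the group $\ZZ\wr H=\ZZ H\rtimes H$, then $x$ occurs once in $w'$ and the spine of $w'$ is similar to $\sigma$.
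\end{Prop}

\begin{proof}
It suffices to consider one step, which replaces $\varphi(s)$ by $\varphi(t)$. If $x$ does not occur in $\varphi(s)$, then $\varphi(s)$ lies within a side term and so represents a non-trivial element of $H$. The term $\varphi(t)$ represents the same element and has the same variables, by Lemma~\ref{basic}(a). The spine does not change.

Otherwise $x$ occurs in $\varphi(y)$ for a unique variable $y$ of $s$, and $y$ occurs once in $s$. The images under $\varphi$ of the side terms of $s$ along $y$ represent a segment $(h_1,\dots,h_m)$ of the spine. These side terms involve fewer than $k$ variables, so the segment is independent. Evaluate the law $s=t$ in $\ZZ\wr H$, sending $y$ to the unit element of $\ZZ H$ and every other variable $y'$ to the element of $H$ represented by $\varphi(y')$. The value of $s$ is $\pm(h_1-1)\cdots(h_m-1)\ne0$. By Lemma~\ref{basic}, the term $t$ has the same variables as $s$ and contains $y$ once. By Lemma~\ref{factor}, the values of its side terms form a sequence similar to $(h_1,\dots,h_m)$. This sequence replaces our segment in the spine.
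\end{proof}

\subsection{Rigid groups}

Call a group $G$ \emph{rigid} if, whenever $s=t$ is a law of $G$ and $s$ is a vine on a sequence of distinct variables, $t$ is a vine on the same sequence. The use of periodic terms in the next proof is a standard device for finite groupoids, compare \cite{Murskii,BMW}.

\begin{Prop}\label{infb}
Every finite rigid group is inherently nonfinitely based.
\end{Prop}

\begin{proof}
Let $\mathbf V$ be a variety defined by some $k$-variable laws of the group. Take distinct variables $x,z_1,\dots,z_k$ and read the indices modulo $k$. We claim that a step using one of these laws turns a vine on $x,z_1,\dots,z_N$ into a vine on the same sequence.

Let the step replace $\varphi(s)$ by $\varphi(t)$. If $s$ is a variable, then $t$ is that variable by rigidity. Otherwise $\varphi(s)$ contains $x$. Then $s$ is a vine on some sequence $y_0,\dots,y_m$, where $\varphi(y_0)$ contains $x$ and $\varphi(y_1),\dots,\varphi(y_m)$ are consecutive variables $z_i$. If $m\ge k$, then $y_0,\dots,y_k$ are distinct, which is impossible in a $k$-variable law. So $m<k$, all the $y_i$ are distinct, and the claim follows from rigidity.

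The terms $[x,z_1,\dots,z_N]$, $N\ge1$, therefore represent distinct elements of the free groupoid of $\mathbf V$ on $k+1$ generators. Thus $\mathbf V$ is not locally finite.
\end{proof}

Part of the definition of rigidity holds in any finite non-nilpotent group.

\begin{Lemma}\label{sorting}
Let $s=t$ be a law of a finite non-nilpotent group, where $s$ is a vine on distinct variables $y_0,\dots,y_m$. Then $t$ is a vine on a sequence that consists of $y_0$ followed by $y_1,\dots,y_m$ in some order, possibly with repetitions.
\end{Lemma}

\begin{proof}
By (G2), the group has a section $V\langle h\rangle$ in which $V\ne0$ is abelian and normal and $h-1$ is bijective on $V$. Send $y_0$ to a non-zero element of $V$ and all other variables to $h$. The value of $s$ is non-trivial. By Lemma~\ref{basic}, $t$ has the same variables as $s$ and contains $y_0$ once. A compound side term would take the value 1, so all side terms of $t$ along $y_0$ are variables.
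\end{proof}

\subsection{Critical groupoids from graphs}

Here we build, for each $k$, a groupoid that violates a law of $G$ although all its $k$-generated subgroupoids satisfy every law of $G$. For semigroups and unary semigroups this scheme is known as the critical semigroup method, see \cite{Volkov} and \cite[Section~2.1]{ADV}. Large girth and large chromatic number serve a similar purpose for semirings in~\cite{JRZ}.

\begin{Prop}\label{graphs}
Let $G$ be a finite group with an abelian chief factor $V$ such that $H=G/C_G(V)$ is nilpotent and non-abelian. Then $G$ is not finitely based.
\end{Prop}

\begin{proof}
1. The group $K=V\rtimes H$ satisfies the laws of $G$. Indeed, let $G_1$ be a quotient of $G$ in which $V$ is a normal subgroup. The pairs of elements of $G_1$ congruent modulo $V$ form a group isomorphic to $V\rtimes G_1$, and this group maps onto $K$.

Choose $a$ in the second centre of $H$ and $b\in H$ with $c=[a,b]\ne1$. Then $c$ is central in $H$, and the commutator of any two distinct elements of $T=\{a,b,ab\}$ is $c^{\pm1}$. Since $V$ is faithful and irreducible, $c-1$ is bijective on $V$.

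\smallskip
2. For a graph $\Gamma$, let the groupoid $M(\Gamma)$ consist of the vertices of $\Gamma$ and three more elements $\mathsf c,\mathsf v,0$. Put $[i,j]=\mathsf c$ for adjacent vertices $i,j$, and put $[\mathsf v,\mathsf c]=[\mathsf c,\mathsf v]=\mathsf v$. If $g-1$ is bijective on $V$ for all $g\in T$, put also $[\mathsf v,i]=[i,\mathsf v]=\mathsf v$ for all vertices $i$. All products not yet defined are $0$.

We show that $M(\Gamma)$ satisfies the laws of $K$ when $\Gamma$ is a finite forest. Let $X$ be the set of pairs $(f,v)$, where $f$ is a proper colouring of $\Gamma$ by elements of $T$ and $0\ne v\in V$. Define subsets of $K^X$ as follows:
\begin{itemize}
\item for a vertex $i$, the set $U_i$ consists of the one function $(f,v)\mapsto f(i)$;
\item $U_{\mathsf c}$ consists of the functions with values $c^{\pm1}$ that depend only on $f$;
\item $U_{\mathsf v}$ consists of the functions $(f,v)\mapsto v\theta_f$, where each $\theta_f$ is an automorphism of the abelian group $V$;
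\item $U_0$ consists of the functions that take the identity value somewhere.
\end{itemize}
In a forest, any two distinct vertices get different colours under some proper 3-colouring. So these non-empty sets are pairwise disjoint.

Moreover, $[U_\alpha,U_\beta]\subseteq U_{[\alpha,\beta]}$ for all $\alpha,\beta\in M(\Gamma)$. Only two cases need comment. If $i,j$ are non-adjacent, some proper colouring has $f(i)=f(j)$, whence $[U_i,U_j]\subseteq U_0$. If some $g\in T$ fixes a non-zero vector, then for a given member of $U_{\mathsf v}$ we can choose $f$ with $f(i)=g$ and then $v$ with $v\theta_f$ fixed by $g$. Hence in that case $[U_{\mathsf v},U_i]$ and $[U_i,U_{\mathsf v}]$ lie in $U_0$. Thus $M(\Gamma)$ is a homomorphic image of a subgroupoid of $(K^\kappa)^X$.

\smallskip
3. Fix $k$. By a theorem of Erd\H{o}s~\cite{Erdos}, there is a finite graph $\Gamma$ of girth greater than $k$ and chromatic number greater than $|G|$. Any $k$ elements of $M(\Gamma)$ lie in $M(\Gamma_0)$ for an induced forest $\Gamma_0$. So $M(\Gamma)$ satisfies all $k$-variable laws of $G$.

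Let $i_1j_1,\dots,i_mj_m$ be the edges of $\Gamma$. The law
$$[x,[z_{i_1},z_{j_1}],\dots,[z_{i_m},z_{j_m}]]=[x,x]$$
holds in $G$, because every evaluation gives equal values to the two ends of some edge. In $M(\Gamma)$, the evaluation $x\mapsto\mathsf v$, $z_i\mapsto i$ turns its sides into $\mathsf v$ and $0$. Hence this law does not follow from the $k$-variable laws of $G$.
\end{proof}

\subsection{Forks}

A \emph{caret} of a term is a subterm $[y,y']$ with $y,y'$ variables; we record it as the set $\{y,y'\}$. A compound vine has exactly one caret. A \emph{fork} is the commutator of two compound vines, and it has exactly two.

\begin{Prop}\label{forks}
Let $G$ be a finite group such that $G''\le Z_\infty(G)$ and $Q=\gamma_\infty(G)$ is non-abelian. Then $G$ is not finitely based.
\end{Prop}

\begin{proof}
1. Put $Z=Q\cap Z_\infty(G)$. This subgroup is central in $Q$ by (G1), and it contains $[Q,G']$. Hence $\bar Q=Q/Z$ is a $\ZZ[G/G']$-module, and commutation induces a non-zero alternating biadditive map $\langle\ ,\ \rangle\colon\bar Q\times\bar Q\to Q'$.

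Fix $k$, and choose $n>k$ with $\gamma_n(G)=Q$. Reading the indices of the $y_i$ modulo 3, put $w_i=[y_i,y_{i+1},y_{i+2},z_1,\dots,z_n]$. The values of the $w_i$ lie in $Q$. Those of $w_1w_2w_3$ lie in $G''$, by \eqref{fox} and \eqref{cycle}, and hence in $Z$. As the map $\langle\ ,\ \rangle$ is alternating, $G$ satisfies the law
\begin{equation}\label{forklaw}
[w_1,w_2]=[w_2,w_3].
\end{equation}
We show that \eqref{forklaw} does not follow even from the $k$-variable laws of a suitable section $K$ of $G$.

\smallskip
2. Since $1\ne Q'\le Z_\infty(G)$, we have $[Q',G]<Q'$. Factoring out $[Q',G]$ preserves the hypotheses, so we may assume that $Q'$ is central in $G$.

The image of $\ZZ G$ in $\End\bar Q$ is a finite commutative ring, hence a product of local rings, and $\bar Q$ splits accordingly. On each summand, every $g-1$ is either bijective or nilpotent. The elements $g$ of the second kind form a subgroup, which is proper because $[Q,G]=Q$. Choose two summands, possibly equal, that pair non-trivially, and let $\bar P=P/Z$ be their sum. No group is a union of two proper subgroups, so $h-1$ is bijective on $\bar P$ for some $h\in G$. Put $K=P\langle h\rangle$.

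\smallskip
3. In $K$, compound terms take values in $P$, and a commutator of two compound terms takes central values. So a term that is not identically 1 on $K$ is a variable, a compound vine or a fork. No law of $K$ equates a variable with a different term.

Consider the evaluations that send each variable $y$ to $ha_y$, where $a_y\in P$ is a parameter. By \eqref{hv}, a vine with caret $\{y,y'\}$ has the value $\pm(a_y-a_{y'})(h-1)^j$ in $\bar P$, for a fixed $j$ and a fixed sign. A fork has trivial value in $\bar P$, and its value in $K$ is the pairing of two such expressions. By looking at the parameters on which the values depend, we obtain two facts about the laws of $K$.
\begin{enumerate}
\item[(A)] A term equal in $K$ to a compound vine whose caret has two distinct variables is a vine with the same caret.
\item[(B)] A term equal in $K$ to a fork whose carets involve four distinct variables is a fork whose carets involve the same four variables.
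\end{enumerate}

\smallskip
4. Call a fork \emph{good} if it involves all of $z_1,\dots,z_n$ and its carets are $\{y_1,y_2\}$ and $\{y_2,y_3\}$. A good fork is not identically 1 on $K$. The left side of \eqref{forklaw} is good and the right side is not. So it remains to show that a step using a $k$-variable law $s=t$ of $K$ turns a good fork $w$ into a good fork $w'$.

The variables of $w$ are preserved, by Lemma~\ref{basic}(a). If the replaced subterm $\varphi(s)$ is proper, then either it is a variable and nothing changes, or (A) applies. Now let $w=\varphi(s)$, where $s$ may be assumed compound. As $w$ has more than $k$ variables, $\varphi(y)$ is compound for some variable $y$ of $s$. Then $\varphi(y)$ is a vine containing one caret of $w$, and $y$ occurs once in $s$ because the two carets of $w$ differ. Let $\mathfrak c$ be the other caret of $w$.

Let $\psi$ agree with $\varphi$ except that $\psi(y)=[x_1,x_2]$, with new variables $x_1,x_2$. Then $\psi(s)$ is a fork with carets $\{x_1,x_2\}$ and $\mathfrak c$. By (B), $\psi(t)$ is a fork whose carets involve the same four variables. In particular $y$ occurs in $t$, so one of these carets is $\{x_1,x_2\}$ and the other is $\mathfrak c$. Consequently $w'=\varphi(t)$ contains both carets of $w$. Since $w'$ is not identically 1 on $K$, it is a good fork.
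\end{proof}

\subsection{A condition that ensures a finite basis}

We need a finiteness theorem that originates in~\cite{Cohen}, in the form given in \cite[Theorem~1.1]{HS}. Consider a polynomial ring over a field in finitely many rows of indeterminates, each row indexed by the positive integers, and let the symmetric group permute the indices. Then every invariant ideal is generated by finitely many orbits.

\begin{Prop}\label{positive}
Let $c\ge2$. Every class of groups $G$ with $[\gamma_c(G),G']=1$ is finitely based. In particular, so is every class of metabelian groups.
\end{Prop}

\begin{proof}
Write $1$ for $[x,x]$. Let $\Sigma_0$ consist of the laws $[x,x]=[y,y]$ and $[1,y]=[y,1]=1$ together with
$$[u,[y,z]]=[[y,z],u]=1,\qquad [y,u]=[\bar u,y],\qquad [u,y,z]=[u,z,y],$$
where $u$ runs over the bracketings of $c$ distinct variables other than $y,z$. This finite set of laws holds in our class. By substitution, it implies the same laws for every term $u$ of length at least $c$.

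Let the variables be $x_1,x_2,\dots$. A \emph{normal form} is either $1$ or an expression $[u,x_{i_1},\dots,x_{i_m}]$, where $m\ge0$ and $u$ is a specified term of length between $c$ and $2c$. Modulo $\Sigma_0$, the order of the $x_{i_j}$ is immaterial. Every term of length at least $c$ is equal to a normal form modulo $\Sigma_0$. Indeed, if its length exceeds $2c$, one of its two arguments has length at least $c$. If the other argument is compound, the term reduces to $1$. If the other argument is a variable, we move it to the right and use induction on the length.

Let $p$ range over the finitely many pairs formed by a bracketing of length between $c$ and $2c$ and a position in it. Consider the polynomial ring over $\QQ$ in indeterminates $\xi_{p,i}$ and $\eta_i$, $i\ge1$. For a normal form $w=[u,x_{i_1},\dots,x_{i_m}]$ put
$$\mu(w)=\eta_{i_1}\cdots\eta_{i_m}\prod_p\xi_{p,i(p)},$$
where $p$ runs over the positions in the bracketing of $u$, and $x_{i(p)}$ is the variable in position $p$. Put $\mu(1)=0$. Let $J$ be the ideal generated by the differences $\mu(w)-\mu(w')$ for all laws $w=w'$ of our class between normal forms. It is invariant, so it is generated by the orbits of finitely many such differences. Let $\Sigma_1$ be the corresponding finite set of laws.

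Take the $\QQ$-space with a basis formed by the classes of terms modulo $\Sigma_0\cup\Sigma_1$, and factor out the class of $1$. Define a linear map $\Phi$ from the polynomial ring to this space by sending each monomial $\mu(w)$ to the class of $w$ and all other monomials to zero. Then $\Phi(J)=0$. To see this, multiply one of the chosen generators of $J$ by a monomial. If the monomial involves only the $\eta_i$, the product corresponds to a consequence of $\Sigma_0\cup\Sigma_1$. Otherwise no monomial of the product has the form $\mu(w)$. It follows that every law of the class between terms of length at least $c$ is a consequence of $\Sigma_0\cup\Sigma_1$.

Up to renaming variables, there are only finitely many terms of length less than $c$. Add the laws of the class between two such terms. For each such term that is equal in the class to some term of length at least $c$, add one law expressing this. The result is a finite basis.
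\end{proof}

\section{Applications}\label{appl}

\subsection{All groups: laws without conjugation}

\begin{Thm}\label{all}
Let the signature consist of commutation, with or without inversion, and let $k\ge3$. There is a law in $k+1$ variables that holds in all groups and does not follow from the $k$-variable laws of the class of solvable groups of derived length at most~$4$.
\end{Thm}

\begin{proof}
Let $n\ge1$, take variables $p,q,z_0,\dots,z_n$ with $z_0=x$, and put
$$b=[p,q],\qquad t_i=[b,z_i],\qquad t_i'=[z_i,\bar b].$$
In any group, $t_i'=bt_ib^{-1}$. Hence the terms $T=[t_0,\dots,t_n]$ and $T'=[t_0',\dots,t_n']$ satisfy $T'=bTb^{-1}$, and
$$[T',b]=b[T,b]b^{-1}=bT^{-1}b^{-1}T=[b^{-1},T].$$
Thus all groups satisfy the law
\begin{equation}\label{mainlaw}
[\bar b,[t_0,\dots,t_n]]=[[t_0',\dots,t_n'],b].
\end{equation}

We use Proposition~\ref{spine} with $H=F/\gamma_3(F')$; the group $\ZZ\wr H$ has derived length at most 4. The spines of the two sides of \eqref{mainlaw} are the distinct sequences
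$$\sigma=(b,t_1,\dots,t_n,b^{-1})\quad\text{and}\quad(b^{-1},t_1',\dots,t_n',b).$$
Since $D(t_i)=D(b)(z_i-1)$, every proper segment of $\sigma$ is independent. Two independent elements of the free class-2 nilpotent group $H'$ do not commute, so $\sigma$ is similar only to itself.

Now we count the generators of a subalgebra of $C$ that contains all of $\sigma$. By Lemma~\ref{basic}(a), all terms representing a given non-trivial element of $C$ have the same set of variables; call it the \emph{content} of the element. If such an element is expressed through some generators, its content is the union of the contents of the generators used. So for each $i=1,\dots,n$, expressing $t_i$ requires a generator whose content contains $z_i$ and lies in $\{p,q,z_i\}$. Further generators, with contents in $\{p,q\}$, are required for $b$ and $b^{-1}$. Hence there are at least $n+1$ generators. Without inversion there are at least $n+2$, since one element $g$ then generates only $\{g,1\}$.

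If inversion is absent, take $n=k-2$. The law \eqref{mainlaw} has $k+1$ variables, and by Proposition~\ref{spine} it does not follow from the $k$-variable laws of $\ZZ\wr H$. If inversion is present, take $n=k-1$ and write a variable $y$ and its inverse in place of $b$ and $\bar b$. We get a law of all groups in $k+1$ variables. Its instance with $y=b$ has the same two spines as \eqref{mainlaw}, and Proposition~\ref{spine} applies again.
\end{proof}

\begin{Rmk}
Free groups are residually finite $p$-groups for each prime $p$. Therefore the classes of all finite groups, of all nilpotent groups and of all finite $p$-groups have the same laws as the class of all groups, and none of them is finitely based. The same holds for any group with a non-abelian free subgroup.
\end{Rmk}

\begin{Problem}
Find an explicit infinite basis for the commutator laws of all groups.
\end{Problem}

\subsection{All groups: laws with conjugation}

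Once conjugation is available, the proof of \eqref{mainlaw} can be carried out with laws in a bounded number of variables. We therefore need a different family. Take variables $x,z_0,\dots,z_n$, where $n\ge1$, and define terms
\begin{align*}
A_0&=z_0, & B_0&=[z_0,x], & C_0&=z_0^{\,x},\\
A_j&=[A_{j-1},z_j]^{B_{j-1}}, & B_j&=[B_{j-1},z_j], & C_j&=[C_{j-1},z_j].
\end{align*}
From $[ab,z]=[a,z]^b[b,z]$ we get $C_j=A_jB_j$ in every group. Since $[a,ab]=[a,b]$, all groups satisfy the following law in $n+2$ variables:
\begin{equation}\label{conjlaw}
[A_n,B_n]=[A_n,C_n].
\end{equation}

\begin{Thm}\label{conj}
Let the signature consist of commutation and conjugation, with or without inversion. The law \eqref{conjlaw} does not follow from the $(n+1)$-variable laws of the class of all groups.
\end{Thm}

It is enough to treat the signature with inversion. For the rest of this subsection, $H$ is the free group on $z_0,\dots,z_n$, and $G=V\rtimes H$ with $V=\ZZ H$. We denote the unit element of $\ZZ H$, as an element of $V$, by $e$, and the augmentation ideal by $I$.

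We use the Magnus embedding $z_i\mapsto1+Z_i$ of $\ZZ H$ into the ring of power series in non-commuting indeterminates, see \cite[Chapter~5]{MKS} and~\cite{Fox}. For $v\ne0$, let $\ini(v)$ be the lowest homogeneous component of $v$, and let $\ord(v)$ be its degree; put $\ord(0)=\infty$. The map $\ini$ is multiplicative. For $1\ne h\in H$, the form $\lambda(h)=\ini(h-1)$ is a Lie polynomial, it is invariant under conjugation of $h$, and $\lambda(h^j)=j\lambda(h)$. We write $f\sim f'$ if $f$ and $f'$ differ by a non-zero rational factor.

For homogeneous polynomials $f,f'$ and homogeneous Lie polynomials $\ell,\ell'$ over $\QQ$,
\begin{equation}\label{ufd}
f\ell=f'\ell'\ne0\quad\text{implies}\quad\ell\sim\ell'\ \text{ and }\ f\sim f'.
\end{equation}
Indeed, let $\deg\ell\le\deg\ell'$. Collecting the terms that begin with a fixed monomial of $f'$ gives $\ell'=f''\ell$ for some $f''$. By the Poincar\'e--Birkhoff--Witt theorem, degrees in the standard filtration of the enveloping algebra of the free Lie algebra add under multiplication. So $f''$ is a scalar.

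Let $S$ be the subalgebra of $G$, in our signature, generated by $V$ and $z_0,\dots,z_n$.

\begin{Lemma}\label{multilinear}
Let $hv\in S$, where $1\ne h\in H$ and $v\in V$. Suppose that $\lambda(h)$ has degree $m$ and none of its monomials has a repeated letter. Then $v\in I^m$. If $m=1$, then $v\in V(h-1)$.
\end{Lemma}

\begin{proof}
Using $[a,b]^g=[a^g,b^g]$ and $[a,b]^{-1}=[b,a]$, write $hv$ as an iterated commutator whose entries are elements of $V$ or conjugates in $G$ of the $z_i^{\pm1}$. No entry lies in $V$, since $h\ne1$. If two entries had the same index $i$, then $h$ would lie in the derived subgroup of the normal closure of $z_i$, and every monomial of $h-1$ would contain $Z_i$ at least twice. So the indices are distinct. Then $\pm\lambda(h)$ is the corresponding Lie monomial, and there are $m$ entries.

The entries lie in the normal subgroup $I\rtimes H$ of $G$, and $\gamma_m(I\rtimes H)\le I^m\rtimes\gamma_m(H)$. Hence $v\in I^m$. If $m=1$, then $hv=h^{v'}$ for some $v'\in V$, and $v=-v'(h-1)$.
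\end{proof}

Suppose that $h_1,h_2\ne1$ and that $[h_1v_1,h_2v_2]$ is a non-zero element of $V$. Then $h_1$ and $h_2$ commute, so they are powers of some $c\in H$. By \eqref{hv},
\begin{equation}\label{commuting}
[h_1v_1,h_2v_2]=v_1(h_2-1)-v_2(h_1-1)\in V(c-1),\qquad\lambda(h_1)\sim\lambda(h_2)\sim\lambda(c).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{conj}]
1. Define the \emph{core} of a term recursively: a variable or a commutator is its own core, and the core of $u^{u'}$ or of $u^{-1}$ is the core of $u$. The value of a term is always conjugate to the value of its core or to the inverse of that value.

Let $\varepsilon$ be the evaluation in $S$ that sends $x$ to $e$, fixes the $z_i$, and sends all other variables to the identity of $G$. Then $\varepsilon(B_n)\in V$, while $\varepsilon(A_n)$ and $\varepsilon(C_n)$ are congruent to $[z_0,\dots,z_n]$ modulo $V$. Both sides of \eqref{conjlaw} take a value $\omega\in V$ with
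\begin{equation}\label{omega}
\ini(\omega)=\pm Z_0Z_1\cdots Z_n\Lambda,\qquad\text{where }\Lambda=[Z_0,\dots,Z_n].
\end{equation}
In particular, $\ord(\omega)=2n+2$.

Consider a deduction of \eqref{conjlaw} from laws of all groups. Every term in it is trivial in abelian groups, so its core is a commutator. The $\varepsilon$-value of this core is conjugate to $\pm\omega$ and so has the initial form \eqref{omega}. Say that the term is of the \emph{first kind} if one of the two arguments of its core has $\varepsilon$-value in $V$, and of the \emph{second kind} otherwise. The two sides of \eqref{conjlaw} are of different kinds. Hence some step, replacing $\varphi(s)$ by $\varphi(t)$, leads from the first kind to the second. We shall prove that $s$ has at least $n+2$ variables.

\smallskip
2. A step within an exponent above the core, or within an argument of the core, does not change the values of the arguments of the core. So the cores of the two terms in our step are the cores of $\varphi(s)$ and $\varphi(t)$. If the core of $s$ or of $t$ were a variable, then evaluation in abelian groups would show that both cores are that variable, and the kind would not change. Thus $s$ and $t$ have cores $[s_1,s_2]$ and $[t_1,t_2]$. For the evaluation $\alpha=\varepsilon\circ\varphi$, one of $\alpha(s_1),\alpha(s_2)$ lies in $V$, and neither $\alpha(t_1)$ nor $\alpha(t_2)$ does.

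Let $\beta$ be any evaluation in $S$ that agrees with $\alpha$ modulo $V$. Write $\beta(t_i)=h_iv_i$; the $h_i$ do not depend on $\beta$. For $\beta=\alpha$, formulas \eqref{commuting}, \eqref{omega} and \eqref{ufd} give $\lambda(h_i)\sim\Lambda$. So for every $\beta$ we have $v_i\in I^{n+1}$ by Lemma~\ref{multilinear}, and $\beta([t_1,t_2])$ has order at least $2n+2$ by \eqref{hv}. Since $s=t$ is a law,
\begin{equation}\label{order}
\ord\beta([s_1,s_2])\ge2n+2.
\end{equation}

\smallskip
3. Put $u_0=[s_1,s_2]$. As long as $u_j$ is a commutator with an argument whose $\alpha$-value lies in $V$, let $u_{j+1}$ be the core of that argument. The process stops at some term $u=u_m$ with $m\ge1$ and $0\ne\alpha(u)\in V$. As $G$ acts on $V$ through $H$, we have, for every $\beta$ as above,
$$\beta(u_0)=\beta(u)\rho,\qquad\rho=\pm g_1(f_1-1)\cdots g_m(f_m-1).$$
Here $g_j,f_j\in H$ do not depend on $\beta$, and each $f_j\ne1$ is the image in $H$ of the $\alpha$-value of a subterm of $s$. Taking $\beta=\alpha$, we get
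$$\ini(\alpha(u))\,\lambda(f_1)\cdots\lambda(f_m)=\pm Z_0\cdots Z_n\Lambda.$$
By \eqref{ufd}, $m\le n+2$, the $\lambda(f_j)$ are proportional to the last $m$ factors on the right, and $\ini(\alpha(u))\sim Z_0\cdots Z_r$, where $r=n+1-m$. For $r=-1$ this product is empty.

Suppose that $u$ is a commutator. Neither of its arguments has $\alpha$-value in $V$, so \eqref{commuting} applies to these two values. In the notation of that formula, we get $r\ge0$ and $\lambda(c)\sim Z_r$. The last assertion of Lemma~\ref{multilinear} then gives $\alpha(u)\in V(c-1)^2$. This is impossible, since $Z_0\cdots Z_r$ does not end in $Z_r^2$.

Thus $u$ is a variable. Let $\beta$ send $u$ to $e$ and agree with $\alpha$ elsewhere. By \eqref{order}, $\ord(\rho)\ge2n+2$, which forces $m=n+2$. So $\lambda(f_1),\dots,\lambda(f_{n+1})$ are proportional to $Z_0,\dots,Z_n$, and the $\alpha$-values of the variables of $s$ generate a subgroup whose image in $H/H'$ has rank $n+1$. Therefore at least $n+1$ variables of $s$ have $\alpha$-values outside $V$. The variable $u$ is one more.
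\end{proof}

Theorems~\ref{all} and~\ref{conj} together prove the first item of the theorem in the introduction.

\subsection{Solvable groups of bounded derived length}

\begin{Thm}\label{solvable}
The class of solvable groups of derived length at most $d$ is finitely based if and only if $d\le2$.
\end{Thm}

\begin{proof}
Proposition~\ref{positive} covers $d\le2$, and Theorem~\ref{all} covers $d\ge4$. Let $d=3$ and $H=F/F''$, so that $\ZZ\wr H$ lies in our class. Given $k$, choose an even $n>\max\{k,3\}$. Take the terms $r_1,\dots,r_n$ of Subsection~\ref{rings} and the term $v=[x,[x_1,x_2],[x_3,x_4]]$ in five further variables.

In $H$ the $r_i$ commute, and their product is 1 by \eqref{cycle}. Hence
$$\prod_{i=1}^n(r_i^{-1}-1)=(-1)^n(r_1\cdots r_n)^{-1}\prod_{i=1}^n(r_i-1)=\prod_{i=1}^n(r_i-1).$$
Since $v$ represents an element of the $\ZZ H$-module $F''/F'''$, our class satisfies the law
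\begin{equation}\label{solvlaw}
[v,r_1,\dots,r_n]=[v,\bar r_1,\dots,\bar r_n].
\end{equation}

The spine of the left side is $\sigma=([x_1,x_2],[x_3,x_4],r_1,\dots,r_n)$. By \eqref{cycle}, omitting any one $r_i$ leaves elements whose images under $D$ are linearly independent over $\ZZ[F/F']$. So any subfamily of $\sigma$ that omits some $r_i$ is independent. The image under $D$ of a subgroup of $H$ with $j$ generators lies in a module with $j$ generators. So a subgroup containing all the $r_i$ needs at least $n-1\ge k$ generators, and Proposition~\ref{spine} applies. The spine of the right side of \eqref{solvlaw} contains $r_1^{-1}$, which is not an entry of $\sigma$. Thus \eqref{solvlaw} does not follow from the $k$-variable laws of our class.
\end{proof}

\subsection{Finite groups}

We first exhibit two families of rigid groups.

\begin{Prop}\label{simple}
Every non-abelian finite simple group is rigid.
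\end{Prop}

\begin{proof}
For each $j\ge0$ there are elements $g_0,\dots,g_j$ such that all vines on $y_0,\dots,y_j$ take the same value at $y_i=g_i$, and this value is an involution. For $j=0$ this is clear from (G3). For $j\ge1$, take $P$ and $h$ as in (G2) with $p=2$. Let $g_0\in P\setminus\Phi(P)$ and $g_1=\dots=g_{j-1}=h$. As $P/\Phi(P)$ has exponent 2, the values of all vines on $y_0,\dots,y_{j-1}$ lie in one non-trivial coset $g\Phi(P)$. If $P$ is elementary abelian, take $g_j=h$. Otherwise take $g_j\in P$ not commuting with $g$; then every vine on $y_0,\dots,y_j$ has the value $[g,g_j]$, of order 2.

Now let $s=t$ be a law, where $s$ is a vine on distinct variables $y_0,\dots,y_m$. Then $t$ is a vine as described in Lemma~\ref{sorting}. We show by induction on $j$ that its sequence begins with $y_0,\dots,y_j$ and that none of these variables occurs later. This holds for $j=0$; assume it for some $j<m$.

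Let $a$ be the involution obtained from $g_0,\dots,g_j$. By (G3), it inverts an element $v\ne1$ of odd order. Evaluate $y_i$ as $g_i$ for $i\le j$, as $v$ for $i=j+1$, and as $a$ for $i>j+1$. The value of $s$ is a non-trivial element of $\langle v\rangle$. The variable that follows $y_j$ in $t$ must be $y_{j+1}$, since otherwise the evaluation of $t$ meets $[a,a]=1$. From that point on all values lie in $\langle v\rangle$, so a second occurrence of $y_{j+1}$ would also give the value 1. This completes the induction.
\end{proof}

\begin{Prop}\label{centreless}
Let $G$ be a finite solvable non-metabelian group with trivial centre. If $\Fit(G)$ does not centralize $Q=\gamma_\infty(G)$, then $G$ is rigid.
\end{Prop}

\begin{proof}
Let $s=t$ be a law, where $s$ is a vine on distinct variables $y_0,\dots,y_m$. Then $t$ is as in Lemma~\ref{sorting}. We may substitute $[y_0,x_1,\dots,x_j]$ for $y_0$, with new variables $x_i$, and we may form commutators of both sides with further new variables. So, after renaming, we may assume that the two sequences have a common beginning and a common end, as long as needed, whose variables occur only once.

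We use the following remark. Let $X$ be a conjugation-invariant generating set of a normal subgroup $M$, and let $L$ be a normal subgroup. Then the elements $[g,g']$ with $g\in X$, $g'\in L$ form such a set for $[M,L]$, and so do their inverses.

\smallskip
1. \emph{No variable is repeated in $t$.} Put $N=\Fit(G)$, $Q_0=Q$ and $Q_{j+1}=[Q_j,N]$. Let $r\ge1$ be maximal with $Q_r\ne1$. Suppose that $y_i$ is repeated, and consider all evaluations with $y_0\in Q$ and $y_i,\dots,y_{i+r-1}\in N$. Under each of them, $t$ takes a value in $Q_{r+1}=1$. On the other hand, since $[Q,G]=Q$, the values of the subterm of $s$ on $y_0,\dots,y_{i+r-1}$ generate $Q_r$. One of them is therefore non-trivial. As $Z(G)=1$, the remaining variables can be chosen one by one so that the value stays non-trivial. This is a contradiction.

Thus $t$ is a vine on $y_0,y_{\pi(1)},\dots,y_{\pi(m)}$ for a permutation $\pi$. We assume that $\pi$ is not the identity and deduce that $G$ is metabelian.

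\smallskip
2. \emph{The group $G'$ acts trivially on each abelian normal section $W$ without central chief factors.} Let $R$ and $I$ be the images in $\End W$ of $\ZZ G$ and of its augmentation ideal. The ring $R$ embeds, as a module, into a direct power of $W$. So every simple $R$-module is a composition factor of $W$, and none is annihilated by $I$. Hence $I=R$. By Lemma~\ref{basic}(b) and additivity,
$$\rho_1\cdots\rho_m=\pm\rho_{\pi(1)}\cdots\rho_{\pi(m)}\qquad\text{for all }\rho_j\in I,$$
with a fixed sign. Taking all $\rho_j=1$ shows that the sign may be dropped. Taking all $\rho_j=1$ except for a pair inverted by $\pi$ shows that $R$ is commutative.

In particular, $G'$ centralizes all chief factors. By (G1), $G'$ is nilpotent, and so is $Q$.

\smallskip
3. \emph{The group $Q$ is abelian.} Suppose that it has class $c\ge2$, and put $L_j=\gamma_j(Q)/\gamma_{j+1}(Q)$. Commutation induces a $G$-equivariant biadditive map $\langle\ ,\ \rangle\colon L_{c-1}\times L_1\to L_c$ whose image generates $L_c$. By Lemma~\ref{residual}(a), applied to $G/Q'$, and by Step~2, the group $G'$ acts trivially on $L_1$ and hence on all the $L_j$.

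Now let $R$ be the image of $\ZZ G$ in $\End(L_1\oplus\dots\oplus L_c)$, and let $I$ be the image of the augmentation ideal. As $R$ is a finite commutative ring, some power of $I$ equals $eR$ for an idempotent $e\in I$. We have $L_ce\ne0$, since otherwise $\gamma_c(Q)$ would be hypercentral.

Let $i$ be the least index moved by $\pi$, and let $J$ be the non-empty set of those $j>i$ for which $y_j$ precedes $y_i$ in $t$. Evaluate $y_0$ and the $c-1$ variables $y_{i-c+2},\dots,y_i$ in $Q$, and the other variables arbitrarily. The values of the subterm of $s$ on $y_0,\dots,y_{i-1}$ generate $\gamma_{c-1}(Q)$. The corresponding subterm of $t$ has the same value in $L_{c-1}$, up to a fixed sign. By additivity, the law $s=t$ gives
$$\langle\xi,u\rangle\prod_{j>i}\rho_j=\pm\Bigl\langle\xi\prod_{j\in J}\rho_j,\,u\Bigr\rangle\prod_{j>i,\ j\notin J}\rho_j$$
for all $\xi\in L_{c-1}$, $u\in L_1$ and $\rho_j\in I$, with a fixed sign. The last product is non-empty because the sequences have a common end.

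Let $g\in G$. Take $\rho_j=eg$ for one $j\in J$ and $\rho_j=e$ for all other $j$. Then $\langle\xi,u\rangle ge=\pm\langle\xi ge,u\rangle e$. The right side does not change when the pair $(\xi,g)$ is replaced by $(\xi g,1)$. Hence
$$\langle\xi g,ug\rangle e=\langle\xi,u\rangle ge=\langle\xi g,u\rangle e.$$
So $\langle L_{c-1},L_1(g-1)\rangle e=0$ for all $g$. Since $[Q,G]=Q$, we obtain $L_ce=0$, a contradiction.

\smallskip
4. By Lemma~\ref{residual}(a) and Steps 2 and 3, $[Q,G']=1$. Lemma~\ref{residual}(b) gives $G''\le Z_\infty(G)=1$, contrary to the hypothesis. So $\pi$ is the identity.
\end{proof}

All the cases can now be put together.

\begin{Thm}\label{finite}
Let $G$ be a finite group and $Q=\gamma_\infty(G)$.
\begin{enumerate}
\item The group $G$ is finitely based if and only if $[Q,G']=1$, that is, if and only if $G$ embeds into the direct product of a metabelian group and a nilpotent group.
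\item If $Q$ is not nilpotent, then $G$ is inherently nonfinitely based.
\end{enumerate}
\end{Thm}

\begin{proof}
The two conditions in (1) are equivalent by Lemma~\ref{residual}(b), and they are sufficient by Proposition~\ref{positive}. Suppose that $[Q,G']\ne1$. If $G$ is not solvable, it is inherently nonfinitely based by Propositions~\ref{simple} and~\ref{infb}. If $G''\le Z_\infty(G)$, then $Q$ is non-abelian by Lemma~\ref{residual}(b), and Proposition~\ref{forks} applies.

In the remaining case, $G_1=G/Z_\infty(G)$ is solvable, is not metabelian, and has trivial centre. Put $Q_1=\gamma_\infty(G_1)$ and $N=\Fit(G_1)$. If $[Q_1,N]\ne1$, then $G$ is inherently nonfinitely based by Propositions~\ref{centreless} and~\ref{infb}. If $[Q_1,N]=1$, then $Q_1\le N$ by (G1), so $G_1/N$ is nilpotent. Also $G_1'\not\le N$, since otherwise $[Q_1,G_1']=1$ and $G_1$ would be metabelian by Lemma~\ref{residual}(b). By (G1), $G$ induces a nilpotent non-abelian group on some chief factor, and Proposition~\ref{graphs} applies. This proves (1).

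In the two cases settled by Propositions~\ref{graphs} and~\ref{forks}, the image of $Q$ in $G/Z_\infty(G)$ is nilpotent. As $Q\cap Z_\infty(G)$ is central in $Q$, the group $Q$ is then nilpotent too. This proves (2).
\end{proof}

The non-metabelian groups of least order are $S_4$ and $\mathrm{SL}_2(3)$, and in both of them $\gamma_\infty$ is non-abelian. We thus obtain

\begin{Cor}
The commutator laws of the symmetric group $S_n$ have a finite basis if and only if $n\le3$, and those of the alternating group $A_n$ if and only if $n\le4$. The smallest groups whose commutator laws have no finite basis are $S_4$ and $\mathrm{SL}_2(3)$, of order $24$.
\end{Cor}

\begin{Rmk}
By Theorem~\ref{finite}(2), a locally finite variety of groups that contains $S_4$ or a non-solvable finite group has no finite basis of commutator laws.
\end{Rmk}

Our classification concerns finite groups and commutation alone. It leaves the following questions open.

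\begin{Problem}
Which varieties of groups have a finite basis of commutator laws? Which finite groups have a finite basis for the laws involving both commutation and conjugation?
\end{Problem}

\begin{thebibliography}{99}
\frenchspacing

\bibitem{ADV}
Auinger, K., Dolinka, I., Volkov, M. V.: Matrix identities involving multiplication and transposition. J. Eur.\ Math.\ Soc. \textbf{14}, 937--969 (2012)

\bibitem{BMW}
Baker, K. A., McNulty, G. F., Werner, H.: Shift-automorphism methods for inherently nonfinitely based varieties of algebras. Czechoslovak Math.\ J. \textbf{39}, 53--69 (1989)

\bibitem{BS}
Burris, S., Sankappanavar, H. P.: A Course in Universal Algebra. Springer, New York (1981)

\bibitem{Cohen}
Cohen, D. E.: On the laws of a metabelian variety. J. Algebra \textbf{5}, 267--273 (1967)

\bibitem{DL}
Donadze, G., Ladra, M.: More on five commutator identities. J. Homotopy Relat.\ Struct. \textbf{2}, 45--55 (2007)

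\bibitem{Ellis}
Ellis, G. J.: On five well-known commutator identities. J. Austral.\ Math.\ Soc.\ Ser.\ A \textbf{54}, 1--19 (1993)

\bibitem{Erdos}
Erd\H{o}s, P.: Graph theory and probability. Canad.\ J. Math. \textbf{11}, 34--38 (1959)

\bibitem{FT}
Feit, W., Thompson, J. G.: Solvability of groups of odd order. Pacific J. Math. \textbf{13}, 775--1029 (1963)

\bibitem{Fox}
Fox, R. H.: Free differential calculus. I. Ann.\ of Math. \textbf{57}, 547--560 (1953)

\bibitem{GG}
Geoghegan, R., Guzm\'an, F.: Associativity and Thompson's group. In: Topological and Asymptotic Aspects of Group Theory, Contemp.\ Math. \textbf{394}, pp.\ 113--135, Amer.\ Math.\ Soc., Providence (2006)

\bibitem{Gorenstein}
Gorenstein, D.: Finite Groups. Harper and Row, New York (1968)

\bibitem{Guzman}
Guzm\'an, F.: Associativity of the commutator operation in groups. arXiv:0805.4835 (2008)

\bibitem{HS}
Hillar, C. J., Sullivant, S.: Finite Gr\"obner bases in infinite dimensional polynomial rings and applications. Adv.\ Math. \textbf{229}, 1--25 (2012)

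\bibitem{JRZ}
Jackson, M., Ren, M., Zhao, X.: Nonfinitely based ai-semirings with finitely based semigroup reducts. J. Algebra \textbf{611}, 211--245 (2022)

\bibitem{Joyce}
Joyce, D.: A classifying invariant of knots, the knot quandle. J. Pure Appl.\ Algebra \textbf{23}, 37--65 (1982)

\bibitem{KLSS}
Kakkar, V., Lal, R., Shukla, R. P., Srivastava, S.: Commutator identities, Lie product identities, and multiplicative Lie algebras. arXiv:2608.30998 (2026)

\bibitem{Levi}
Levi, F. W.: Groups in which the commutator operation satisfies certain algebraic conditions. J. Indian Math.\ Soc. \textbf{6}, 87--97 (1942)

\bibitem{MN1}
Macdonald, I. D., Neumann, B. H.: On commutator laws in groups. J. Austral.\ Math.\ Soc.\ Ser.\ A \textbf{45}, 96--103 (1988)

\bibitem{MN3}
Macdonald, I. D., Neumann, B. H.: On commutator laws in groups, 3. J. Austral.\ Math.\ Soc.\ Ser.\ A \textbf{58}, 126--133 (1995)

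\bibitem{MKS}
Magnus, W., Karrass, A., Solitar, D.: Combinatorial Group Theory. Wiley, New York (1966)

\bibitem{MO}
MathOverflow: Identities of commutators. Online question (cited from memory)

\bibitem{Murskii}
Murski\u{\i}, V. L.: The existence in three-valued logic of a closed class with finite basis, not having a finite complete system of identities. Soviet Math.\ Dokl. \textbf{6}, 1020--1024 (1965)

\bibitem{OP}
Oates, S., Powell, M. B.: Identical relations in finite groups. J. Algebra \textbf{1}, 11--39 (1964)

\bibitem{Robinson}
Robinson, D. J. S.: A Course in the Theory of Groups. Springer, New York (1982)

\bibitem{Volkov}
Volkov, M. V.: The finite basis problem for finite semigroups. Sci.\ Math.\ Jpn. \textbf{53}, 171--199 (2001)

\end{thebibliography}
\end{document}
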